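\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\title[A determinantal proof of the multiview formula]
{A determinantal proof of the formula for the Euclidean distance degree
of the multiview variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
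The Euclidean distance degree of the affine multiview variety counts the
complex critical points that arise when a point in space is reconstructed
from $n$ noisy images. Maxim, Rodriguez and Wang showed by topological
methods that it equals $\frac92n^3-\frac{21}2n^2+8n-4$. We give a short
algebraic proof. The critical points, together with the $n$ camera centers
counted three times each, form the locus where an explicit
$(2n+2)\times 2n$ matrix on $\PP^3$ drops rank. The proof covers all
$n\geq2$, under an explicit genericity condition on the cameras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A point $\alpha\in\C^N$ determines the \emph{squared distance function}
\[
f_\alpha(p)=\sum_{1\leq k\leq N}(p_k-\alpha_k)^2,\qquad p\in\C^N.
\]
Let $X\subset\C^N$ be an irreducible closed subvariety with smooth locus
$X_\reg$. The number of critical points of $f_\alpha$ on $X_\reg$ takes the
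same finite value for all general $\alpha$. Following \cite{DHOST}, we call
this value the \emph{Euclidean distance degree} of $X$ and write
$\EDdeg(X)$. It is the number of candidates that an algebraic method must
compare in order to find the real point of $X_\reg$ nearest to given data.

One of the motivating examples comes from computer vision. A \emph{camera}
is a $3\times4$ matrix of rank three. Given $n$ cameras, we regard the rows
$a_i,b_i,c_i$ of the $i$-th one as linear forms on $\C^4$. Their common zero
$P_i\in\PP^3$ is the \emph{center} of that camera. On the open set
$U=\{c_1\cdots c_n\neq0\}\subset\PP^3$, the $n$ images of a point are
recorded by the map
\begin{equation}\label{eq_phi}
\phi\colon U\to\C^{2n},\qquad
\phi=\Big(\frac{a_1}{c_1},\frac{b_1}{c_1},\ldots,
\frac{a_n}{c_n},\frac{b_n}{c_n}\Big).
\end{equation}
The \emph{affine multiview variety} $X_n$ is the closure of $\phi(U)$.
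Measured images are noisy and do not lie on $X_n$, which leads to the
following problem.

\begin{problem}[Triangulation]
Given real cameras and measurements $\alpha\in\R^{2n}$, find a real point of
$X_n$ at which $f_\alpha$ is smallest.
\end{problem}

For two cameras there are six critical points \cite{HS,Lee}. Stew\'enius,
Schaffalitzky and Nist\'er \cite{SSN} computed the number for $n\leq7$, and
from these values Draisma, Horobe\c{t}, Ottaviani, Sturmfels and Thomas
conjectured formula \eqref{eq_main} below \cite[Conjecture 3.4]{DHOST}.
Harris and Lowengrub \cite{HL} obtained the upper bound
$6n^3-15n^2+11n-4$. The conjecture was proved, for $n\geq3$ general cameras,
by Maxim, Rodriguez and Wang \cite{MRW}. Analogous counts for points confined
to a rational curve or to a plane appear in \cite{FR,HrSh}.

We give a new proof of the main theorem of \cite{MRW}, in the following form.

\begin{theorem}\label{thm_main}
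Let $n\geq2$, and suppose that any four of the $3n$ linear forms
\begin{equation}\label{eq_forms}
a_i+\sqrt{-1}\,b_i,\qquad a_i-\sqrt{-1}\,b_i,\qquad c_i
\qquad(1\leq i\leq n)
\end{equation}
are linearly independent. Then
\begin{equation}\label{eq_main}
\EDdeg(X_n)=\frac92n^3-\frac{21}2n^2+8n-4.
\end{equation}
\end{theorem}

The hypothesis holds on a dense Zariski open set of cameras. In \cite{MRW}
one also chooses a general affine chart in each image plane. That choice only
multiplies each camera on the left by an invertible matrix, so it is covered
by Theorem~\ref{thm_main}.

The proof in \cite{MRW} uses non-proper Morse theory to express the Euclidean
distance degree as an Euler characteristic. This is then computed on a blowup
of $\PP^3$, by means of Chern classes, a Whitney stratification of a singular
surface, and the Milnor fibers along its strata. We neither use nor reprove
any of these steps. Instead we work on $\PP^3$ itself, where
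$f_\alpha\circ\phi$ has the form $\sum q_i/c_i^2$ with quadrics $q_i$.
Clearing denominators in the critical equations would create whole lines of
spurious solutions. We avoid them by treating $1/c_i^2$ and $q_i/c_i^3$ as new
unknowns, up to a common scalar. The result is a system of $2n+2$
\emph{linear} equations in $2n$ unknowns, which has a nonzero solution at just
two kinds of points:
\begin{enumerate}
\item the critical points, each with multiplicity one;
\item the camera centers, each with multiplicity three.
\end{enumerate}
The total is read off from the degrees of the coefficients by the classical
Giambelli--Thom--Porteous formula. This formula and generic smoothness are
the only results we quote.

Counting critical points by the degree of a determinantal locus is an
established method; see Nie and Ranestad \cite{NR}. The closest instance we
know is the work of Lagauw, Kayser and De Moor \cite{LKD} on model order
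reduction, where the same formula is applied to critical equations that are
linear in some of the unknowns. Our linear system was suggested by the use of
logarithmic forms in \cite{CHKS}. The isotropic forms
$a_i\pm\sqrt{-1}\,b_i$ also occur in the analysis at infinity in \cite{MRW},
and a general position hypothesis like ours, imposed on $a_i,b_i,c_i$, is used
in \cite{HL}. What is new here is the linear system and the description of
its degeneracy locus in Theorem~\ref{thm_Z}.

Section~\ref{loci} recalls two facts about degeneracy loci.
Section~\ref{param} explains why critical points may be counted through a
parametrization. Theorem~\ref{thm_main} is proved in Section~\ref{vision}.

\section{Degeneracy loci}\label{loci}

Consider a system of homogeneous linear equations in $r$ unknowns over a
commutative ring. Its \emph{ideal of minors} is the ideal generated by the
$r\times r$ minors of the coefficient matrix. This ideal can be computed by
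Gaussian elimination.

\begin{lemma}\label{lem_elim}
The ideal of minors does not change if we
\begin{enumerate}
\item adjoin or delete an equation that is a linear combination of the
others;
\item for $r\geq2$, solve one equation for an unknown whose coefficient is a
unit, and substitute into the other equations, leaving a system in $r-1$
unknowns.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the multilinearity of the determinant. For (2), use (1)
to clear the unknown from the other equations. Its column then has a single
nonzero entry, which is a unit, and we expand the minors along this column.
\end{proof}

If $M$ is a matrix of forms on $\C^4$ as in the next theorem, its maximal
minors are homogeneous and define a subscheme $Z(M)\subset\PP^3$. The points
of $Z(M)$ are those at which the linear system has a nonzero solution.

\begin{theorem}[Giambelli--Thom--Porteous]\label{thm_GTP}
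Let $M$ be an $(r+2)\times r$ matrix whose $(k,l)$ entry is a form on $\C^4$,
possibly zero, of degree $d_k+e_l$. If $Z(M)$ is finite, then its length is
the coefficient of $h^3$ in
\[
\frac{\prod_{k}(1+d_kh)}{\prod_{l}(1-e_lh)}.
\]
\end{theorem}

This is \cite[Theorem 14.4]{Ful}, applied to the locus where the bundle map
$M\colon\bigoplus_l\sO(-e_l)\to\bigoplus_k\sO(d_k)$ on $\PP^3$ has rank at
most $r-1$. The expected codimension of that locus is three, and no
genericity of $M$ is required.

\section{Parametrized varieties and the Euclidean distance degree}
\label{param}

The next statement follows from the usual dimension count on the ED
correspondence of \cite{DHOST}.

\begin{proposition}\label{prop_param}
Let $U$ be a smooth irreducible variety, let $\phi\colon U\to\C^N$ be a
morphism, and let $X$ be the closure of its image. Suppose that $\phi$ is an
injective immersion outside a closed subset $B\subsetneq U$, and that
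$\rank d\phi_x>\dim B$ for all $x\in B$. Then, for general $\alpha$, the
subscheme of $U$ defined by $d(f_\alpha\circ\phi)=0$ consists of $\EDdeg(X)$
reduced points.
\end{proposition}

\begin{proof}
Put $m=\dim U$. Being generically injective, $\phi$ is birational onto $X$.
Choose a dense open set $V\subset U\setminus B$ that $\phi$ maps
isomorphically onto an open subset of $X_\reg$.

A point $x\in U$ is critical exactly when $\phi(x)-\alpha$ is orthogonal to
the image of $d\phi_x$. This confines $\alpha$ to an affine subspace of
codimension $\rank d\phi_x$. Likewise, a given point of $X_\reg$ is critical
for $\alpha$ in an affine subspace of codimension $m$. For each of the sets
\[
B,\qquad U\setminus(B\cup V),\qquad X_\reg\setminus\phi(V),
\]
this codimension exceeds the dimension of the set. So for general $\alpha$
these sets contain no critical points, and $\phi$ matches the critical points
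on $U$ bijectively with those on $X_\reg$.

Over $V$, the equations $d(f_\alpha\circ\phi)_x=0$ are affine linear in
$\alpha$ of constant rank $m$. Hence the subscheme of $V\times\C^N$ that they
define is a smooth variety of dimension $N$. By generic smoothness
\cite[Corollary III.10.7]{Har}, its fiber over a general $\alpha\in\C^N$ is
finite and reduced.
\end{proof}

\section{Application to the multiview variety}\label{vision}

We now fix cameras as in Theorem~\ref{thm_main}, with $U$ and $\phi$ as in
\eqref{eq_phi}. No four of the forms \eqref{eq_forms} have a common zero in
$\PP^3$, so only the three with index $i$ vanish at $P_i$. In particular, the
centers are distinct, and $P_i$ lies in the open set
\[
U_i=\{c_j\neq0\text{ for all }j\neq i\}\supset U.
\]
For $\alpha=(v_1,w_1,\ldots,v_n,w_n)\in\C^{2n}$, put
\[
s_i=(a_i-v_ic_i)+\sqrt{-1}\,(b_i-w_ic_i),\qquad
t_i=(a_i-v_ic_i)-\sqrt{-1}\,(b_i-w_ic_i),
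\]
and $q_i=s_it_i$. Then $P_i=\{s_i=t_i=c_i=0\}$, and
\[
f:=f_\alpha\circ\phi=\sum_{1\leq i\leq n}\frac{q_i}{c_i^2}.
\]
Let $g_i=f-q_i/c_i^2$, a regular function on $U_i$. Let
$L_i=\{s_i=t_i=0\}$, the line through $P_i$ that the $i$-th camera sends to
$(v_i,w_i)$.

\begin{lemma}\label{lem_general}
For general $\alpha$, the following hold.
\begin{enumerate}
\item The subscheme $\{df=0\}$ of $U$ consists of $\EDdeg(X_n)$ reduced
points.
\item Any four of the $3n$ forms $s_i,t_i,c_i$ are linearly independent.
\item For each $i$, the derivative of $g_i$ along $L_i$ at $P_i$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be the part of the line $P_1P_2$ that lies in $U$. On $U$, the
$i$-th camera is a submersion to $\C^2$, and its fiber through $x$ is open in
the line $xP_i$. Thus $\rank d\phi\geq2$ everywhere. For $x\notin B$ the lines
$xP_1$ and $xP_2$ are distinct, so $\phi$ is an injective immersion outside
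$B$. Now apply Proposition~\ref{prop_param}.

(2) This condition is Zariski open in $\alpha$, and it holds at $\alpha=0$.

(3) Complete $a_i,b_i,c_i$ to coordinates on $\C^4$, and parametrize $L_i$ by
$[v_i\tau:w_i\tau:\tau:1]$. The derivative of $g_i$ at $\tau=0$ is a polynomial
in $\alpha$, and we must show that this polynomial is not zero. Take
$v_i=w_i=0$ and any $j\neq i$. Then $P_j\notin L_i$, so the $j$-th camera embeds
$L_i$, and $(a_j/c_j,b_j/c_j)$ has nonzero derivative at $\tau=0$. The only
summand of $g_i$ that involves $(v_j,w_j)$ is
$(a_j/c_j-v_j)^2+(b_j/c_j-w_j)^2$. Hence the derivative of $g_i$ is a
nonconstant affine function of $(v_j,w_j)$.
\end{proof}

Fix such an $\alpha$. We view $f$ and $g_i$ as homogeneous functions of degree
zero on $\C^4$, and write $\nabla$ for the vector of four partial derivatives.
Then
\[
\nabla f=\sum_i(y_i\nabla q_i-2z_i\nabla c_i)
\qquad\text{for}\qquad y_i=\frac1{c_i^2},\quad z_i=\frac{q_i}{c_i^3}.
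\]
This suggests the following linear system in unknowns
$y_1,\ldots,y_n,z_1,\ldots,z_n$, whose coefficients are forms in $x\in\C^4$:
\begin{align}
c_i^2y_i-c_n^2y_n&=0\qquad(1\leq i<n),\label{eq_A}\\
q_iy_i-c_iz_i&=0\qquad(1\leq i\leq n),\label{eq_B}\\
\sum_i(y_i\nabla q_i-2z_i\nabla c_i)&=0.\label{eq_C}
\end{align}
By Euler's identity, the dot product of \eqref{eq_C} with $x$ is twice the sum
of the equations \eqref{eq_B}. By Lemma~\ref{lem_elim}(1), we may therefore
delete any one of the equations \eqref{eq_B} without changing the ideal of
minors. Deleting the last one leaves $(n-1)+(n-1)+4=2n+2$ equations. Let $M$
be their coefficient matrix, and let $Z=Z(M)\subset\PP^3$.

\begin{theorem}\label{thm_Z}
The scheme $Z$ has the following description.
\begin{enumerate}
\item $Z\cap U$ consists of $\EDdeg(X_n)$ reduced points.
\item Each center $P_i$ is an isolated point of $Z$ of length three.
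\item $Z$ has no other points.
\end{enumerate}
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $Z$ is finite, Theorem~\ref{thm_GTP} applies to $M$. We have $d_k=1$ for
the first $2n-2$ rows and $d_k=0$ for the last four, while $e_l=1$ for the
columns of the $y_i$ and $e_l=0$ for those of the $z_i$. So the length of $Z$
is the coefficient of $h^3$ in $(1+h)^{2n-2}(1-h)^{-n}$, namely
\begin{align*}
\length Z
&=\binom{2n-2}{3}+\binom{2n-2}{2}n+(2n-2)\binom{n+1}{2}+\binom{n+2}{3}\\
&=\frac92n^3-\frac{21}2n^2+11n-4.
\end{align*}
By Theorem~\ref{thm_Z}, this equals $\EDdeg(X_n)+3n$, which gives
\eqref{eq_main}.
\end{proof}

It remains to prove Theorem~\ref{thm_Z}. Its first two parts come from a
single elimination.

\begin{proof}[Proof of Theorem~\ref{thm_Z} (1), (2)]
Fix $i$, write $s,t,c,g$ for $s_i,t_i,c_i,g_i$, and complete $s,t,c$ to linear
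coordinates $s,t,c,u$ on $\C^4$. We may compute $\nabla$ in these coordinates,
since this only recombines the four equations \eqref{eq_C} invertibly.

We work on $U_i$ and use Lemma~\ref{lem_elim}. Delete the $i$-th equation of
\eqref{eq_B}. The other equations \eqref{eq_B}, together with \eqref{eq_A},
eliminate the unknowns
\[
y_j=\frac{1}{c_j^2}\,c^2y_i,\qquad z_j=\frac{q_j}{c_j^3}\,c^2y_i
\qquad(j\neq i),
\]
and \eqref{eq_C} becomes
\[
y_i\big(\nabla(st)+c^2\nabla g\big)-2z_i\nabla c=0.
\]
The $c$-component of this equation eliminates $z_i$. The other three
components involve $y_i$ alone, so the scheme $Z\cap U_i$ is defined by their
coefficients:
\begin{equation}\label{eq_local}
t+c^2\,\partial_sg=0,\qquad s+c^2\,\partial_tg=0,\qquad c^2\,\partial_ug=0.
\end{equation}

On $U$ we use the chart $c=1$, with coordinates $s,t,u$. There $f=st+g$, and
\eqref{eq_local} reads $\partial_sf=\partial_tf=\partial_uf=0$. So (1) follows
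from Lemma~\ref{lem_general}(1).

Near $P_i$ we use the chart $u=1$, in which $P_i$ is the origin and $g$ is
regular. The first two equations \eqref{eq_local} have linear parts $t$ and
$s$. They therefore define a smooth curve germ with local parameter $c$, and
they show that $s$ and $t$ are divisible by $c^2$ on it. Since $g$ has degree
zero, Euler's identity gives, on this curve,
\[
c^2\,\partial_ug=-c^2\,(s\,\partial_sg+t\,\partial_tg+c\,\partial_cg)
=-\partial_cg(P_i)\,c^3+O(c^4).
\]
The line $L_i$ is the $c$-axis, so $\partial_cg(P_i)\neq0$ by
Lemma~\ref{lem_general}(3). Thus the local ring of $Z$ at $P_i$ is
$\C[c]/(c^3)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Z} (3)]
Let $x\in\C^4$ represent a point of $Z\setminus U$, evaluate all forms at $x$,
and let $(y,z)\neq0$ solve \eqref{eq_A}--\eqref{eq_C}. Some $c_j$ vanishes at
$x$, so \eqref{eq_A} gives $c_i^2y_i=0$, and hence $c_iy_i=0$, for all $i$.
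Multiplying \eqref{eq_B} by $c_i$ now gives $c_i^2z_i=0$, so both terms of
\eqref{eq_B} vanish:
\begin{equation}\label{eq_vanish}
s_it_iy_i=c_iz_i=0\qquad(1\leq i\leq n).
\end{equation}
Equation \eqref{eq_C} is a linear relation among the constant vectors
$\nabla s_i,\nabla t_i,\nabla c_i$:
\[
\sum_i\big(t_iy_i\,\nabla s_i+s_iy_i\,\nabla t_i-2z_i\,\nabla c_i\big)=0.
\]
By \eqref{eq_vanish}, a form whose gradient has a nonzero coefficient here
must vanish at $x$. By Lemma~\ref{lem_general}(2), at most three of the forms
vanish at $x$, and their gradients are linearly independent. Hence all the
coefficients are zero, that is, $t_iy_i=s_iy_i=z_i=0$ for all $i$. As
$(y,z)\neq0$, some $y_i$ is nonzero. For this $i$ we get $s_i=t_i=c_i=0$ at
$x$, so the point is $P_i$.
\end{proof}

\begin{example}
For two cameras, $M$ is the $6\times4$ matrix
\[
\begin{pmatrix}
c_1^2&-c_2^2&0&0\\
q_1&0&-c_1&0\\
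\nabla q_1&\nabla q_2&-2\nabla c_1&-2\nabla c_2
\end{pmatrix}.
\]
Here $Z$ has length $12$. The two centers account for $6$, which leaves the
six critical points of \cite{HS}. For $n=3,\ldots,7$, the lengths are $56$,
$160$, $351$, $656$, $1102$. Subtracting $3n$ gives $47$, $148$, $336$, $638$,
$1081$, the values found in \cite{SSN}.
\end{example}

\end{document}
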